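\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{result}[theorem]{Result}

\newcommand{\PG}{\mathrm{PG}}
\newcommand{\AG}{\mathrm{AG}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\UCN}{\bar\chi}
\newcommand{\plog}{(\log p)^{O(1)}}
\newcommand{\sg}{(-1)^{|\sigma|}}

\begin{document}

\title{On the size of the smallest multiple blocking sets of $\PG(2,p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
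\maketitle

\begin{abstract}
Let $\tau_t(p)$ be the least size of a $t$-fold blocking set of $\PG(2,p)$, $p$ prime. The sides of a triangle show that $\tau_2(p)\leq 3p$. Smaller double blocking sets have been known for five primes only, all of size $3p-1$. We prove that for every fixed $t\geq2$ the difference $(t+1)p-\tau_t(p)$ tends to infinity with $p$, and we confirm a conjecture of Csajb\'ok and H\'eger for all large primes. We also show that $\tau_t(p)\geq\left(t+\frac12+\frac1{25t}\right)p$ for $p>3t$, which raises the coefficient of $p$ in Ball's bound of 1996. The constructions rest on a general existence theorem for point sets that meet the lines of boundedly many pencils in a prescribed way.
\end{abstract}

\section{Introduction and results}

In this paper $p$ is a prime, $\F$ is the field with $p$ elements, $q$ is a prime power and $t\geq 2$ is an integer.

\begin{definition}
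A \emph{$t$-fold blocking set} of $\PG(2,q)$ is a set of points with at least $t$ points on each line; for $t=2$ it is called a \emph{double blocking set}. We write $\tau_t(q)$ for the least size of a $t$-fold blocking set.
\end{definition}

The complement of such a set has at most $r=q+1-t$ points on each line, so finding $\tau_t(q)$ is the same as finding the largest $(n,r)$-arcs. The number $\tau_2(q)$ also governs the \emph{upper chromatic number} $\UCN(\PG(2,q))$, the largest number of colors in a coloring of the points under which some color is repeated on every line. Using one color on a double blocking set and a new color for each other point gives
\begin{equation}\label{trivial}
\UCN(\PG(2,q))\geq q^2+q+2-\tau_2(q).
\end{equation}
Bacs\'o, H\'eger and Sz\H{o}nyi \cite{BHSz} proved that equality holds for a wide range of non-prime $q$, and Bl\'azsik, H\'eger and Sz\H{o}nyi \cite{BlHSz} obtained analogous theorems in higher dimensions. These results depend on the existence of small double blocking sets. In the plane, such sets come from subfields: if there is a proper subfield of order $q_0$, then $\tau_2(q)\leq 2(q+q/q_0+1)$; see \cite{CsK}, and \cite{BHSz,DBHSzVdV} for earlier constructions.

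Planes of prime order are much less understood. Three non-concurrent lines form a double blocking set of size $3p$. Hill \cite{Hill} asked in 1984 whether this example can be modified so as to save a point. Ball and Blokhuis \cite{BB} showed that $\tau_2(p)=3p$ for $p\leq7$, and left open whether there are smaller examples for larger primes. To our knowledge, the following two results are the state of the art for fixed $t$ (see also the account in \cite{CsK}).

\begin{result}[Ball \cite{Ball}]\label{Ball}
If $2\leq t<p/2$, then $\tau_t(p)\geq \left(t+\frac12\right)(p+1)$.
\end{result}

\begin{result}[Braun, Kohnert, Wassermann \cite{BKW}; Csajb\'ok, H\'eger \cite{CsH}]\label{known}
If $p\in\{13,19,31,37,43\}$, then $\tau_2(p)\leq 3p-1$.
\end{result}

The sets in Result \ref{known} were found by computer. For general $t$, the standard construction adds boundedly many points to $t+1$ lines and has size $(t+1)p+O(1)$. Our main result is that one can go below $(t+1)p$ by any given amount in every large plane of prime order.

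\begin{theorem}\label{upper}
Let $t\geq2$ and $k\geq 3t$ be integers. For every sufficiently large prime $p$, the plane $\PG(2,p)$ has a $t$-fold blocking set of size $(t+1)(p+1)-k$. Consequently,
\[
(t+1)p-\tau_t(p)\to\infty \qquad\mbox{as } p\to\infty .
\]
\end{theorem}

By \eqref{trivial}, and by taking complements, we get the following.

\begin{corollary}
Fix $s$ and $t\geq 2$, and let $p$ be a sufficiently large prime. Then $\UCN(\PG(2,p))>p^2-2p+s$. Moreover, for $r=p+1-t$ there is a set of more than $(r-1)p+s$ points in $\PG(2,p)$ with at most $r$ points on each line.
\end{corollary}

Hill \cite{Hill} proved that for $q>2$, a double blocking set of size $3q-1$ with two $(q-1)$-secants can exist only if $q\not\equiv2\pmod 3$. Csajb\'ok and H\'eger \cite{CsH} conjectured that one exists for every such $q\geq13$. We settle this for large primes.

\begin{theorem}\label{CsHthm}
For every sufficiently large prime $p\equiv1\pmod 3$, the plane $\PG(2,p)$ has a double blocking set of size $3p-1$ with two $(p-1)$-secants.
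\end{theorem}

We also show that the leading coefficient in Result \ref{Ball} is not the true one.

\begin{theorem}\label{lower}
If $t\geq2$ and $p>3t$, then $\tau_t(p)\geq\left(t+\frac12+\frac1{25t}\right)p$. In particular, $\tau_2(p)\geq 2.52p$ for $p\geq7$.
\end{theorem}

No such improvement is possible for the weighted blocking sets studied in \cite{BlHSz}, since the sum of $t-1$ lines and a projective triangle has total weight $(t+\frac12)(p+1)$.

To prove Theorems \ref{upper} and \ref{CsHthm}, we take $t$ lines and delete a few points from each. The lines that are no longer blocked $t$ times all pass through a bounded set $T$, and we repair them simultaneously with about $p$ new points. Call a line a \emph{tangent} if it contains exactly one point of $T$, and a \emph{secant} if it contains at least two. Call a point \emph{free} if it lies on no secant. The new points are supplied by the next theorem.

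\begin{theorem}\label{pencils}
For every $K\geq3$ there is an $\varepsilon>0$ such that the following holds for all sufficiently large primes $p$. Let $T$ be any set of $K$ points of $\PG(2,p)$, and let $\cS$ consist of all but at most $\varepsilon p$ of its tangents. Suppose that integer weights, possibly negative, can be put on the free points so that each tangent in $\cS$ has total weight $1$ and each other tangent has total weight $0$. Then this can be done using only the weights $0$ and $1$.
\end{theorem}

Proposition \ref{lattice} gives an explicit algebraic criterion for the existence of the integer weights. For $K=3$ the problem concerns the addition or multiplication table of $\F$, and theorems of this type were proved by M\"uyesser and Pokrovskiy \cite{MP}. A harmonic quadruple of collinear points gives the toroidal queens problem, for which Bowtell and Keevash \cite{BK} developed the lattice theory and the absorbers. We need arbitrarily large sets $T$ that are not collinear.

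\section{A lower bound on multiple blocking sets}

\subsection{Preliminary notation and results}

We start from the R\'edei polynomial, as in \cite{Blokhuis,Ball,BLSSz}. Put $\xi=x^p-x$ and $\eta=y^p-y$.

\begin{result}[Bruen \cite{Bruen}]\label{Bruen}
A set meeting every line of $\AG(2,q)$ in at least $s\geq1$ points has at least $(s+1)(q-1)+1$ points.
\end{result}

\begin{result}[Bruen \cite{Bruen}; Ball, Serra \cite{BS}]\label{null}
If $H\in\F[x,y]$ vanishes with multiplicity at least $t$ at every point of $\F^2$, then $H=\sum_{i=0}^tF_i\xi^{t-i}\eta^i$ for some $F_i\in\F[x,y]$ with $\deg F_i\leq\deg H-tp$.
\end{result}

The resultant $N$ used below is known in differential geometry as the inflection divisor of a web, where it serves to bound the number of invariant lines; see \cite{FLP}. Its degree recovers the coefficient $t+\frac12$, and the gain comes from its multiple points.

\subsection{Proof of Theorem \ref{lower}}

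Suppose that $\cB$ is a $t$-fold blocking set with $|\cB|<(t+\frac12+\frac1{25t})p\leq(t+0.52)p$. Take a point outside $\cB$. Some line through it has exactly $t$ points of $\cB$. Let this be the line at infinity, and let the chosen point be the vertical direction. In affine coordinates $(\lambda,\mu)$, the non-vertical lines are $\mu=y-\lambda x$ with $(x,y)\in\F^2$.

Let $H(x,y)$ be the product of the factors $y-\lambda x-\mu$ over the affine points of $\cB$ and of the $t$ factors $x-a$ corresponding to its points at infinity. Result \ref{null} applies to $H$. Divide $H$ and the $F_i$ by the greatest common divisor of the $F_i$, keeping the notation. Then $H$ is still a product of distinct linear factors, the $F_i$ have no common factor, and
\[
H=\sum_{i=0}^tF_i\xi^{t-i}\eta^i,\quad \deg H=tp+d,\quad \deg F_i\leq d<\Bigl(\frac12+\frac1{25t}\Bigr)p .
\]
We have $F_t\neq0$, as $\xi\nmid H$. Regard $\lambda$ as a variable, and put
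\[
F=\sum_{i=0}^tF_i\lambda^i,\qquad D=\frac{\partial}{\partial x}+\lambda\frac{\partial}{\partial y},\qquad N=\mathrm{Res}_\lambda(F,DF),
\]
where the resultant is taken with formal degrees $t$ and $t+1$. Thus $N\in\F[x,y]$ and $\deg N\leq(t+1)d+t(d-1)$.

For a polynomial $G(x,y,\lambda)$ of degree $e$ in $\lambda$, let $\widehat G=\xi^eG(x,y,\eta/\xi)$. This operation is multiplicative, $\widehat F=H$, and for $\lambda,\mu\in\F$ we have
\begin{equation}\label{restrict}
\widehat G(x,\lambda x+\mu)=\xi^e\,G(x,\lambda x+\mu,\lambda).
\end{equation}

\begin{lemma}
$N\neq0$.
\end{lemma}
\begin{proof}
Otherwise $F$ and $DF$ have a common factor $G$, irreducible over $\F$, of degree $e\geq1$ in $\lambda$. As $d<p$, the polynomial $\widehat G$ has degree at least $ep$ in $y$. Since $H$ is squarefree, $G^2\nmid F$, and so $G\mid DG$. But $D$ lowers the degree in $(x,y)$, hence $DG=0$.

Therefore $G(x,\lambda x+\mu,\lambda)$ has derivative zero with respect to $x$. Its degree in $x$ is less than $p$, so it equals a polynomial $\Psi(\lambda,\mu)$. From $G=\Psi(\lambda,y-\lambda x)$ we see that $\Psi$ is irreducible of total degree $e$. Now $\widehat G$ has at least $ep$ of the factors $y-\lambda x-\mu$ of $H$. By \eqref{restrict}, the curve $\Psi=0$ contains at least $ep$ points of $\cB$.

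If $e\geq2$, a line contains at most $e$ points of this curve, so the curve has at most $1+(e-1)(p+1)<ep$ points. Hence $e=1$, and $\cB$ has $p$ collinear points. Removing their line and using Result \ref{Bruen}, we get $|\cB|\geq p+t(p-1)+1>(t+\frac23)p$, a contradiction.
\end{proof}

For $z\in\F^2$, let $m(z)$ be the multiplicity of $H$ at $z$. Then $t\leq m(z)\leq p+1$.

\begin{lemma}\label{mult}
If $m(z)\geq t+1$, then every $F_i$ vanishes at $z$. If $m(z)\geq t+2$, then $N$ has multiplicity at least $m(z)+t-1$ at $z$.
\end{lemma}
\begin{proof}
Translations by $\F^2$ preserve $\xi$, $\eta$ and $D$, so let $z=(0,0)$ and $m=m(z)$. For a new variable $\nu$ we have
\[
H(x,\nu x)\equiv(-x)^tF(x,\nu x,\nu)\pmod{x^{t+p-1}}.
\]
Hence $x^{m-t}$ divides $F(x,\nu x,\nu)$. If $m\geq t+1$, then $F(0,0,\nu)=0$, which is the first assertion.

Let $m\geq t+2$. By differentiating, $x^{m-t-1}$ divides $(DF)(x,\nu x,\nu)$, and so $(DF)(0,0,\nu)=0$ as well. Thus $F(x,\nu x,\lambda)/x$ and $(DF)(x,\nu x,\lambda)/x$ are polynomials. Modulo $x^{m-t-2}$ they have the common root $\lambda=\nu$, so $x^{m-t-2}$ divides their resultant. Consequently $N(x,\nu x)$ is divisible by $x^{(t+1)+t+(m-t-2)}=x^{m+t-1}$.
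\end{proof}

Let $y-\lambda x-\mu$ be a factor of $H$. By \eqref{restrict}, $F(x,\lambda x+\mu,\lambda)=0$, and differentiation gives the same for $DF$. So this factor divides $N$. Let $H_\infty$ be the product of the at most $t$ factors $x-a$ of $H$. Then $I=NH_\infty/H$ is a nonzero polynomial, and
\[
\deg I\leq t(2d-p)<0.08p .
\]
In particular, $p/2\leq d\leq0.52p$. Let $Z=\{z\in\F^2\colon m(z)\geq t+2\}$. By Lemma \ref{mult}, $I$ has multiplicity at least $t-1$ at each point of $Z$.

We estimate $\sum_{z\in Z}m(z)$ in two ways. The $F_i$ have no common factor, so by B\'ezout's theorem they have at most $d^2$ common zeros. Since $\sum_{z\in\F^2}(m(z)-t)=pd$, Lemma \ref{mult} gives
\[
\sum_{z\in Z}m(z)\geq\sum_{m(z)>t}(m(z)-t-1)\geq pd-d^2\geq0.2496p^2 .
\]
On the other hand, a linear factor of $H$ that does not divide $I$ vanishes at no more than $\deg I/(t-1)$ points of $Z$. At most $\deg I$ factors divide $I$, and each of these vanishes at no more than $d$ points of $Z$, because it fails to divide some $F_i$. Therefore
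\[
\sum_{z\in Z}m(z)\leq\Bigl(\frac{tp+d}{t-1}+d\Bigr)\deg I<3.04p\cdot0.08p=0.2432p^2 .
\]
This contradiction proves Theorem \ref{lower}. \hfill$\Box$

\section{Point sets with prescribed intersections along pencils}

\subsection{Preliminary notation and results}

In this section $K\geq3$ is fixed, $\varepsilon$ is small in terms of $K$, and $p$ is large. Implied constants depend only on $K$. The sum of the absolute values of the entries of an integer vector $x$ is denoted by $\|x\|$.

Let $T=\{P_1,\ldots,P_K\}$, and let $\cV$ be the set of its tangents. The tangents through a given point of $T$ form a \emph{class}. The $K$ tangents through a free point form an \emph{edge}, and in this way we get a $K$-partite hypergraph $\cH$ on $\cV$. Each class has at most $p$ vertices, each vertex has degree $p-O(1)$, and two edges share at most one vertex.

If $D$ is an integer weighting of the free points, let $\partial D\in\Z^{\cV}$ list the total weights of the tangents. These vectors form a lattice $\Lambda$. We identify a subset of $\cV$ with its characteristic vector. It is \emph{null} if it lies in $\Lambda$, and \emph{matchable} if it is a disjoint union of edges. Theorem \ref{pencils} says that a null set $\cS$ with $|\cV\setminus\cS|\leq\varepsilon p$ is matchable.

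We represent points by vectors of $\F^3$, which we regard as linear forms on the dual plane. The lines through a point $P$ form a line $P^*$ of the dual plane. The restriction of a point $Q\neq P$ to $P^*$ is its image in $\F^3/\langle P\rangle$, a linear form whose zero is the line $PQ$. A \emph{rational form} is a quotient of nonzero homogeneous polynomials over $\F$. A rational form on $P^*$ is \emph{split} if all its zeros and poles are defined over $\F$.

\begin{definition}\label{compat}
Let $(h_P)_{P\in T}$ be split rational forms of the same degree, $h_P$ being a form on $P^*$. The family is \emph{compatible at the secant $\ell$} if there is a rational form $\Phi$ of this degree on the dual plane, regular and nonzero at $\ell$, such that for every $P\in T\cap\ell$ the difference $h_P-\Phi|_{P^*}$ vanishes at $\ell$ to order at least $|T\cap\ell|-1$. The family is \emph{compatible} if it is compatible at every secant. Its \emph{divisor} is then the vector in $\Z^\cV$ that lists the orders of the $h_P$ at the tangents.
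\end{definition}

Compatible families form a group under multiplication, and they have no zeros or poles at the secants. We will use the following three results.

\begin{result}[Weil; see {\cite[Theorem 2.1]{Wan}}]\label{Weil}
Let $f\in\F[x]$ have degree $m\geq1$, and let $\chi$ be a nontrivial character of $(\F[x]/(f))^*$, extended by zero. Then $|\sum_{a\in\F}\chi(x-a)|\leq(m-1)\sqrt p$.
\end{result}

\begin{result}[Montgomery \cite{Montgomery}]\label{template}
For every sufficiently large $h$ there is a bipartite graph of maximum degree at most $100$ with vertex classes $X$ and $Y\cup Z$, where $|X|=3h$ and $Y$, $Z$ are disjoint sets of size $2h$, such that $X$ can be perfectly matched with $Y\cup Z'$ for every $Z'\subset Z$ of size $h$.
\end{result}

\begin{result}[Molloy, Reed \cite{MR}]\label{MR}
If a $K$-uniform hypergraph has maximum degree at most $\Delta$ and any two of its edges share at most one vertex, then its edges can be partitioned into at most $\Delta+O(\Delta^{1-1/K}\log^4\Delta)$ matchings.
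\end{result}

\begin{lemma}\label{split}
Fix $m\geq1$, $n\geq2m+3$ and $c$, and let $p$ be large. If $f$ and $g$ are coprime binary forms over $\F$ of degrees $m$ and $n$, then there is a form $h\equiv g\pmod f$ of degree $n$ with $n$ distinct zeros in $\PG(1,p)$, and these can be chosen to avoid any $c$ given points.
\end{lemma}
\begin{proof}
Choose coordinates with $f(1,0)\neq0$, dehomogenize, and let $G=(\F[x]/(f))^*$. As $|G|\leq p^m$, Result \ref{Weil} and the orthogonality of characters show that for fixed $j>2m$, each element of $G$ has
\[
\frac{(p-O(1))^j}{|G|}+O(p^{j/2})=(1+o(1))\frac{p^j}{|G|}
\]
representations as $(x-a_1)\cdots(x-a_j)$. Use this for $j=n$. The cases $j=n-1$ and $j=n-2$ show that only $O(p^{n-1}/|G|)$ representations of $g$ contain a forbidden or a repeated $a_i$.
\end{proof}

\subsection{Products of cubes on the projective line}

We need to describe $\Lambda$, and to write its short vectors using few edges. This will be reduced to a problem on a single pencil.

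Let $E$ be the space of binary linear forms over $\F$, and let $\Sigma$ be a set of at most $K$ one-dimensional subspaces of $E$. A vector of $E$ is \emph{good} if it lies in no member of $\Sigma$. Let $u_1,u_2,\ldots$ be nonzero vectors that are not good; some of them may be proportional. An \emph{$m$-cube} is a rational function
\[
\prod_{\sigma\in\{0,1\}^m}\Bigl(z+\sum_{j=1}^m\sigma_jc_ju_j\Bigr)^{\sg}\qquad(z\in E,\ c_j\in\F)
\]
in which all $2^m$ vectors are good. Here $|\sigma|=\sum\sigma_j$. The inverse of an $m$-cube is again an $m$-cube.

\begin{proposition}\label{cubes}
Let $1\leq m\leq K$. If $g$ is a product of $\nu$ quotients of good vectors and $g\equiv1\pmod{u_1\cdots u_m}$, then $g$ is a product of at most $\nu\plog$ $m$-cubes.
\end{proposition}

The proof uses two formal identities that do not involve $p$. Fix $n\geq1$, and let $\N=\{0,1,\ldots\}$. Let $M_s$ be the abelian group generated by the symbols $\langle\alpha;\delta\rangle=\langle\alpha;\delta_1,\ldots,\delta_n\rangle$ with entries in $\N^s\setminus\{0\}$, subject to the relations
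\begin{equation}\label{glue}
\langle\alpha;\ldots,\beta+\delta_j,\ldots\rangle=\langle\alpha;\ldots,\beta,\ldots\rangle+\langle\alpha+\beta;\ldots,\delta_j,\ldots\rangle .
\end{equation}
Put $b_i=(-1)^{i-1}\binom{n+1}{i}$, so that $\sum_{i=1}^{n+1}b_ix^i=1-(1-x)^{n+1}$.

\begin{lemma}\label{formal}
There is an expression $C(\alpha,\beta)$, depending only on $n$, with the following properties. It is an integer combination of symbols whose entries are nontrivial combinations of $\alpha$ and $\beta$ with coefficients in $\N$, and in every $M_s$ we have
\begin{align}
C(\alpha,\beta)+C(\beta,\omega)&=C(\alpha,\omega),\label{F1}\\
\sum_{i=1}^{n+1}b_i\langle i\alpha;i\delta\rangle&=\sum_{\sigma\in\{0,1\}^n}\sg C(\alpha+\sigma\cdot\delta,\omega).\label{F2}
\end{align}
\end{lemma}
\begin{proof}
In $R=\Z[x_1,\ldots,x_s]$ put $y_i=1-x_i$, $I=(y_1,\ldots,y_s)$ and $J=(x_1,\ldots,x_s)$. For $\alpha\neq0$, the $x^\alpha$ form a $\Z$-basis of $J$, and the $1-x^\alpha$ form a $\Z$-basis of $I$. Identify $\langle\alpha;\delta\rangle$ with $x^\alpha\otimes(1-x^{\delta_1})\otimes\cdots\otimes(1-x^{\delta_n})$. Then \eqref{glue} says precisely that $x^\beta$ may be moved from the first factor to any other. So $M_s=J\otimes_RI^{\otimes n}$, all tensor products being over $R$. Let $\mu\colon M_s\to R$ be multiplication.

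We claim that $\mu$ maps $IM_s$ bijectively onto $J\cap I^{n+1}$. The group $I\cdot I^{\otimes n}$ is spanned by the elements $y^\alpha(y_{i_1}\otimes\cdots\otimes y_{i_n})$ with $\alpha\neq0$. A variable of $y^\alpha$ can be exchanged with any $y_{i_j}$, so such an element depends only on the product of all its variables. Hence multiplication identifies $I\cdot I^{\otimes n}$ with $I^{n+1}$, and $IM_s$ is a quotient of $J\otimes_RI^{n+1}$. The kernel of the multiplication map $J\otimes_RI^{n+1}\to R$ is annihilated by both $J$ and $I^{n+1}$. Since $J+I^{n+1}=R$, this map is injective, and its image is $JI^{n+1}=J\cap I^{n+1}$. The claim follows.

For $s=2$, take the element of $IM_2$ that maps to
\[
\sum_ib_i(x_1^i-x_2^i)=y_2^{n+1}-y_1^{n+1}\in J\cap I^{n+1},
\]
and write it as a combination of symbols. Substituting $x_1\mapsto x^\alpha$ and $x_2\mapsto x^\beta$ defines $C(\alpha,\beta)\in IM_s$, with $\mu(C(\alpha,\beta))=\sum_ib_i(x^{i\alpha}-x^{i\beta})$. In both \eqref{F1} and \eqref{F2}, the two sides have the same image under $\mu$. It remains to see that the left side of \eqref{F2} lies in $IM_s$. Modulo $IM_s$, a symbol is independent of $\alpha$ and additive in each $\delta_j$. So this side is congruent to $(\sum_ib_ii^n)\langle\alpha;\delta\rangle=0$.
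\end{proof}

\begin{proof}[Proof of Proposition \ref{cubes}]
We use induction on $m$. If $m=1$, rescale the vectors so that the two members of each quotient are congruent modulo $u_1$. Then $g$ is a constant times a product of $\nu$ $1$-cubes, and the constant is $1$ because $g\equiv1\pmod{u_1}$.

Now let $u=u_{m+1}$ and $g\equiv1\pmod{u_1\cdots u_mu}$. By induction, $g$ is a product of at most $\nu\plog$ $m$-cubes. We write the group generated by the $m$-cubes additively, and we write $f\approx f'$ if $f-f'$ is a sum of at most $\plog$ $(m+1)$-cubes.

\medskip\noindent\textbf{Step 1: an invariant of $m$-cubes.}
Extend $u$ to a basis $u,v$ of $E$. After scaling and renumbering, $u_j\equiv v\pmod u$ for $j\leq n$, and $u_j=u$ for the other $r=m-n$ indices. An $m$-cube is given by $z=av+bu$ and $(c_j)=(d_1,\ldots,d_n,e_1,\ldots,e_r)$. As $u$ is not good, $a+\sigma\cdot d\neq0$ for all $\sigma\in\{0,1\}^n$. We call a pair $(a;d)$ with this property \emph{admissible}.

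Conversely, if $(a;d)$ is admissible and the $e_j$ are arbitrary, then all but $O(1)$ values of $b$ give an $m$-cube, and any two of these cubes differ by an $(m+1)$-cube. Let $[a;d;e_1,\ldots,e_r]$ denote one of them. By choosing the values of $b$ suitably, we see that up to $\approx$ these brackets satisfy \eqref{glue} whenever all three terms are admissible, are additive in each $e_j$, and do not change if all entries are multiplied by $\lambda\in\F^*$.

By additivity, a factor $2$ can be moved from one $e_j$ to another. Writing the elements of $\F$ in base two, we see in $\plog$ steps that $[a;d;e_1,\ldots,e_r]\approx[a;d;e,1,\ldots,1]$, where $e=e_1\cdots e_r$. We denote the latter bracket by $[a;d;e]$; if $r=0$, then $e$ always equals $1$. Thus
\begin{equation}\label{scale}
[\lambda a;\lambda d;\lambda^re]\approx[a;d;e].
\end{equation}
Define a group $G$ and an invariant $\gamma\in G$ of the cube by
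\[
\begin{array}{lll}
G=(\F^*,\cdot), & \gamma=\prod_\sigma(a+\sigma\cdot d)^{\sg} & \mbox{if } r=0,\\[1mm]
G=(\F,+), & \gamma=e\sum_\sigma\sg(a+\sigma\cdot d)^{-r} & \mbox{if } r\geq1.
\end{array}
\]
If $r=0$, then $\gamma$ is the value of the cube at $u=0$. If $r\geq1$, the logarithmic series truncated after degree $r$ shows that the cube is congruent to $1-(r-1)!\,\gamma\,(u/v)^r$ modulo $u^{r+1}$. Since $g\equiv1\pmod{u^{r+1}}$, the invariants of the cubes making up $g$ combine to the identity of $G$.

It is therefore enough to find a map $\psi$ from $G$ to the group generated by the $m$-cubes which is a homomorphism up to $\approx$ and satisfies $[a;d;e]\approx\psi(\gamma)$. Indeed, $g$ is then reduced to zero by at most $\nu\plog$ uses of $\approx$. If $n=0$, then \eqref{scale} shows that $\psi(e)=[1;\,;e]$ works. Assume from now on that $n\geq1$.

\medskip\noindent\textbf{Step 2: applying the formal identities.}
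Call a tuple of elements of $\F$ \emph{generic} if no nontrivial combination of its entries with coefficients in $\{0,\ldots,c\}$ vanishes, where $c=c(K)$ is a large constant. Take the variables in \eqref{F1} and \eqref{F2} to be distinct unit vectors. Then each identity follows from a fixed finite list of relations \eqref{glue}. If $c$ is large enough, substituting a generic tuple for the variables makes all symbols in this list admissible. So both identities hold up to $\approx$ for generic tuples when each symbol $\langle a;d\rangle$ is replaced by $[a;d;e]$. Let $C(a,w;e)$ be the resulting value of the expression $C$ at a generic pair $(a,w)$.

For any $a,a'\in\F^*$, choose $w$ with $(a,w)$ and $(a',w)$ generic, and put
\[
D(a,a';e)=C(a,w;e)-C(a',w;e).
\]
By \eqref{F1}, all but $O(1)$ choices $w'$ give the same result as $w$ up to $\approx$. So the choice of $w$ does not matter. It follows that
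\begin{equation}\label{cocycle}
\begin{split}
D(a,a';e)+D(a',a'';e)&\approx D(a,a'';e),\\
D(\lambda a,\lambda a';\lambda^re)&\approx D(a,a';e),
\end{split}
\end{equation}
and that $D$ is additive in $e$ up to $\approx$ if $r\geq1$.

Let $\kappa=\sum_ib_ii^{-r}$. If $r=0$, then $\kappa=1$. Otherwise, as a rational number,
\[
\kappa=\frac1{(r-1)!}\int_0^\infty\bigl(1-(1-\exp(-x))^{n+1}\bigr)x^{r-1}\,dx>0 .
\]
So $\kappa\neq0$ in $\F$ for large $p$. If $(a,d_1,\ldots,d_n)$ is generic, then \eqref{F2} and \eqref{scale} give
\begin{equation}\label{vertices}
[a;d;\kappa e]\approx\sum_{\sigma}\sg D(a+\sigma\cdot d,1;e).
\end{equation}
This extends to every admissible $(a;d)$. Indeed, choose $d'\in\F^n$ uniformly at random, and for $j=1,\ldots,n$ in turn apply the rule
\[
[a;\ldots,d_j,\ldots]\approx[a;\ldots,d_j',\ldots]-[a+d_j;\ldots,d_j'-d_j,\ldots],
\]
which the right side of \eqref{vertices} obeys too. The final $2^n$ brackets have fixed nonzero first entries and uniformly random $d$-entries. So with probability $1-O(1/p)$ they are all generic, and all intermediate brackets are admissible.

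\medskip\noindent\textbf{Step 3: the map $\psi$.}
If $r=0$, put $\psi(\lambda)=D(\lambda,1;1)$. Then $\psi(\lambda\mu)\approx\psi(\lambda)+\psi(\mu)$ by \eqref{cocycle}, and \eqref{vertices} finishes the proof. If $r\geq1$, then \eqref{cocycle} gives
\[
D(\lambda\mu,1;e)\approx D(\lambda,1;\mu^{-r}e)+D(\mu,1;e).
\]
Exchanging $\lambda$ and $\mu$ and subtracting, we get
\[
D(\lambda,1;(\mu^{-r}-1)e)\approx D(\mu,1;(\lambda^{-r}-1)e).
\]
Take $\mu=2$ and put $\psi_0(e)=D(2,1;e/(2^{-r}-1))$. Then $\psi_0$ is additive up to $\approx$, and $D(\lambda,1;e)\approx\psi_0((\lambda^{-r}-1)e)$. By \eqref{vertices}, the map $\psi(e)=\psi_0(e/\kappa)$ has the required properties.
\end{proof}

\subsection{The lattice generated by the free points}

\begin{proposition}\label{lattice}
A vector $x\in\Z^\cV$ lies in $\Lambda$ if and only if it is the divisor of a compatible family. In this case $x=\partial D$ for some $D$ with $\|D\|\leq\|x\|\plog$.
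\end{proposition}
\begin{proof}
The restrictions of a free point form a compatible family, whose divisor is the corresponding edge. This proves the ``only if'' part.

Let $x$ be the divisor of a compatible family $(h_P)$. We make its members equal to $1$, one after the other, by multiplying and dividing by free points. Every linear factor of $h_{P_1}$ is the restriction of a free point. So with at most $\|x\|$ points and a constant factor we reach $h_{P_1}=1$, and the family now has degree zero.

Suppose that $h_{P_1}=\cdots=h_{P_m}=1$, and let $P=P_{m+1}$. Let $\ell$ be a secant through $P$ that contains $r$ of $P_1,\ldots,P_m$, and take $\Phi$ as in Definition \ref{compat}. As $r\leq|T\cap\ell|-1$, the function $\Phi-1$ vanishes to order at least $r$ along $r$ distinct lines of the dual plane through $\ell$. A nonzero binary form of degree less than $r$ cannot have $r$ zeros, so $\Phi-1$ has multiplicity at least $r$ at $\ell$. Therefore
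\[
h_P\equiv1\pmod{u_1\cdots u_m},\qquad u_j=P_j|_{P^*}.
\]
Apply Proposition \ref{cubes} with $E=\F^3/\langle P\rangle$ and with $\Sigma$ the image of $T\setminus\{P\}$. Each of the resulting cubes lifts to a product of the vectors $z+\sum\sigma_jc_jP_j\in\F^3$ with exponents $\sg$. These points lie on tangents through $P$. A tangent has only $O(1)$ points that are not free, so after adding a suitable multiple of $P$ to $z$ they are all free. The lifted product restricts to $1$ on $P_1^*,\ldots,P_m^*$, since its factors cancel in pairs there.

Dividing by these products makes $h_P=1$ and keeps the earlier members equal to $1$. The number of points used, and hence the norm of the new divisor, is at most $\plog$ times the norm of the old divisor. After $K$ steps we are done.
\end{proof}

Let $\Gamma=\Z^\cV/\Lambda$, and call the image $\overline{x}$ of $x$ in $\Gamma$ the \emph{value} of $x$. Let $\Gamma_0$ consist of the values of the vectors with sum zero on each class.

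\begin{lemma}\label{short}
Every element of $\Gamma_0$ is the value of a vector of norm $O(1)$. In particular, $|\Gamma_0|\leq p^{O(1)}$.
\end{lemma}
\begin{proof}
It suffices to treat a vector $x$ with sum zero supported on the class of one point $P$. It is the divisor of a split form $g$ of degree zero on $P^*$. Let $f$ be the product of the points of $T\setminus\{P\}$ restricted to $P^*$, let $z$ be the restriction of a free point, and let $n=2K+1$. By Lemma \ref{split}, $g\equiv h/z^n\pmod f$ for some split polynomial $h$ of degree $n$. The family with member $gz^n/h$ at $P$ and $1$ elsewhere is compatible, with $\Phi=1$ at every secant. So $x$ has the same value as the divisor of $h/z^n$.
\end{proof}

\subsection{Absorbers}

The rest of the proof follows the pattern of absorption arguments in design theory. Lemma \ref{absorber} adapts Keevash's way of turning a signed solution into a difference of two matchings \cite{Keevash,BK}. The overall scheme (a random reservoir, one absorber for all its subsets, regularization and an almost perfect matching) is that of Delcourt and Postle \cite{DP}.

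\begin{lemma}\label{copy}
Let $x\in\Z^\cV$ with $\|x\|=O(\log p)$, and let $W\subset\cV$ with $|W|\leq2\varepsilon p$. Then some subset of $\cV\setminus W$ of size $O(\|x\|)$ has value $\overline{x}$.
\end{lemma}
\begin{proof}
If $e$ is an edge containing $v$, then $e\setminus\{v\}$ has value $-\overline{v}$. Any other vertex lies in at most one edge through $v$, so $e\setminus\{v\}$ can be chosen to avoid $W$ and all vertices used so far. Repeating this for each element of $e\setminus\{v\}$ gives a set of value $\overline{v}$. Take a disjoint union of such sets.
\end{proof}

\begin{lemma}\label{absorber}
Let $S$ be a null set of size $O(\log p)$, and let $W\subset\cV$ with $|W|\leq2\varepsilon p$. Then there is a set $A\subset\cV\setminus(S\cup W)$ of size at most $\plog$ such that both $A$ and $A\cup S$ are matchable.
\end{lemma}
\begin{proof}
We first describe an exchange. Let $z$ and $z'$ be distinct free points on a tangent, say $z'=z+c_1P_1$. Choose $c_2,\ldots,c_K\in\F$ uniformly at random, and put $z_\sigma=z+\sum_j\sigma_jc_jP_j$ for $\sigma\in\{0,1\}^K$. Consider the lines $P_jz_\sigma$ with $\sigma_j=0$. Call those with $\sigma_2=\cdots=\sigma_K=0$ \emph{root lines}; they are the tangents through $z$ or $z'$. We claim that with positive probability all these lines are distinct tangents, and the non-root lines avoid a given set of at most $3\varepsilon p$ tangents.

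For a non-root line $P_jz_\sigma$, choose $l\neq1$ with $\sigma_l=1$, and write $z_\sigma=w+c_lP_l$. The polynomial $\det(P_j,P_l,w)$ in the random variables has nonzero constant term, because $z$ and $z'$ are free. When its value is nonzero, the line $P_jz_\sigma$ takes $p$ distinct positions as $c_l$ varies. So the line is undefined, a secant or forbidden with probability at most $3\varepsilon+O(1/p)$.

Next, let $\sigma\neq\sigma'$ with $\sigma_j=\sigma_j'=0$. Then $\det(P_j,z_\sigma,z_{\sigma'})$ is a nonzero polynomial of degree at most two. Indeed, if $\sigma_1\neq\sigma_1'$, its constant term is nonzero; otherwise the coefficient of $c_l$ is nonzero for any $l$ with $\sigma_l\neq\sigma_l'$. So two of our lines through $P_j$ coincide with probability $O(1/p)$. Tangents through different points of $T$ are distinct, and the claim follows as $\varepsilon$ is small.

For such a choice the $z_\sigma$ are distinct free points. Give $z_\sigma$ the weight $\sg$, and call this weighting $Q$. Each of our lines contains one point of each sign, so $\partial Q=0$.

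By Proposition \ref{lattice}, $S=\partial D$ with $\|D\|\leq\plog$. Call the tangents through the points of nonzero weight \emph{old}. We modify $D$, keeping $\partial D=S$ and the following property: each tangent that is not old either has no point of nonzero weight, or lies outside $W$ and has exactly two such points, of weights $1$ and $-1$.

Suppose that an old tangent contains a point $z$ of positive weight and a point $z'$ of negative weight. Replace $D$ by $D-Q$, where the non-root lines of $Q$ avoid $W$, the old tangents and all tangents through points of nonzero weight. On the line $zz'$, the total positive weight and the total negative weight both shrink by one. On every other root line, one unit of weight moves from $z$ or $z'$ to a new point. So our property is preserved, and the process stops after at most $\plog$ steps.

At the end no old tangent carries both signs. Hence a tangent in $S$ contains exactly one weighted point, of weight $1$, and the other old tangents contain none. Let $A$ be the set of tangents that are not old and contain a weighted point. The points of weight $-1$ partition $A$ into edges, and the points of weight $1$ partition $A\cup S$ into edges.
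\end{proof}

We call $A$ an \emph{absorber} for $S$. Next we combine absorbers into one set that works for all null subsets of a given set.

\begin{proposition}\label{robust}
Let $\cS\subset\cV$ with $|\cV\setminus\cS|\leq\varepsilon p$, and let $R\subset\cS$ with $|R|=O(p^{1-1/(2K^2)})$. Then there is a set $A\subset\cS\setminus R$ of size $o(p)$ such that $A\cup S$ is matchable for every null set $S\subset R$, including $S=\emptyset$.
\end{proposition}
\begin{proof}
\textbf{Step 1: binary digits.}
Write $\Gamma_0$ as a direct sum of cyclic groups $\langle\gamma_a\rangle$ of orders $N_a\geq2$, and fix an edge $\{v_1,\ldots,v_K\}$. Let $g_1,\ldots,g_M$ list the elements $\overline{v_i}$ and the elements $2^j\gamma_a$ with $1\leq 2^j\leq N_a$. By Lemma \ref{short}, $M=O(\log p)$. If $v$ is in the class of $v_i$, expand the coordinates of $\overline{v}-\overline{v_i}\in\Gamma_0$ in base two. This gives a vector $w(v)\in\{0,1\}^M$ with $\overline{v}=\sum_jw(v)_jg_j$.

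The \emph{basic relations} are the $O(\log p)$ vectors of $\Z^M$ that express
\[
\overline{v_1}+\cdots+\overline{v_K}=0,\qquad 2\cdot(2^j\gamma_a)-2^{j+1}\gamma_a=0,\qquad N_a\gamma_a=0,
\]
with $N_a$ written in base two. We claim that if $S$ is null, then $\sum_{v\in S}w(v)$ is an integer combination of basic relations with coefficients of absolute value at most $2|S|$.

As $S$ meets all classes equally, the first relation takes care of the coordinates of the $\overline{v_i}$. Let $x_0,\ldots,x_b\in[0,|S|]$ be the coordinates belonging to some $\gamma_a$. Then $\sum_j2^jx_j=cN_a$ for an integer $c$ with $0\leq c\leq2|S|$. Subtracting $c$ times the last relation leaves coordinates $x_j'$ with $|x_j'|\leq2|S|$ and $\sum_j2^jx_j'=0$. This vector is the combination of the doubling relations with the integer coefficients $\sum_{i\leq j}2^{i-j-1}x_i'$, $0\leq j<b$. The claim follows.

\medskip\noindent\textbf{Step 2: gates.}
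All sets introduced below are chosen pairwise disjoint inside $\cS\setminus R$, by Lemmas \ref{copy} and \ref{absorber}. This is possible as their total size will be at most $(|R|+1)\plog=o(p)$. A \emph{token of type $i$} is a set of size $O(1)$ and value $g_i$; such sets exist by Lemmas \ref{short} and \ref{copy}.

We create one \emph{gate} with vector $w(v)$ for each $v\in R$. For each basic relation $\rho$, we create $2|R|$ gates with vector $\rho$ and $2|R|$ gates with vector $-\rho$. A gate with vector $y$ owns $y_i$ \emph{positive} tokens of type $i$ if $y_i>0$, and $|y_i|$ \emph{negative} tokens of type $i$ if $y_i<0$. It also owns a \emph{core} of size $O(\log p)$, whose union with the positive tokens is null.

An \emph{idle} gate uses its core and its positive tokens. An \emph{active} gate uses its core and its negative tokens, together with $v$ if it is the gate of $v\in R$. In both states the set used is null. Activating a gate changes the number of unused tokens of type $i$ by $y_i$.

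Let $m_i$ be the number of tokens of type $i$, and let $n_i$ of them be unused when all gates are idle. Given a null set $S\subset R$, Step 1 allows us to activate the gates of the elements of $S$ and some relation gates so that their vectors sum to zero. Then again exactly $n_i$ tokens of type $i$ are unused.

\medskip\noindent\textbf{Step 3: the unused tokens.}
For each $i$, take the graph of Result \ref{template} with $m_i\leq h=m_i+O(1)$. Place the $m_i$ tokens and $h-n_i$ new tokens of type $i$ on distinct vertices of $Z$. Place a new token of type $i$ on each vertex of $Y$, and a set of size $O(1)$ and value $-g_i$ on each vertex of $X$. Two sets on adjacent vertices have a null union. Whichever $n_i$ of the original tokens are unused, they and the new sets can be partitioned into such adjacent pairs.

Let $\cF$ consist of these unions of adjacent pairs and of the two sets that each gate can use. Take an absorber for each member of $\cF$, and let $A$ be the union of all sets introduced. For every null $S\subset R$, the part of $A\cup S$ outside the absorbers is partitioned into members of $\cF$. Match each of these members together with its absorber, and match the other absorbers on their own.
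\end{proof}

\subsection{Proof of Theorem \ref{pencils}}

Let $\cS$ be null with $|\cV\setminus\cS|\leq\varepsilon p$. Each $v\in\cS$ lies in at least $p/2$ edges inside $\cS$, and these are disjoint apart from $v$. Put each element of $\cS$ into a set $R$ independently with probability $p^{-1/(2K^2)}$. By Chernoff's inequality we may assume that $|R|=O(p^{1-1/(2K^2)})$, and that each $v\in\cS$ lies in at least $p^{1-1/(2K)}$ edges whose other vertices are in $R$. Enlarge $R$ inside $\cS$ so that it meets all classes equally, keeping the bound on its size. Take $A$ from Proposition \ref{robust}, and let $\cH'$ be the hypergraph induced on $\cS\setminus(R\cup A)$.

The classes of $\cH'$ have a common size $n\leq p$. Each degree $d(v)$ in $\cH'$ satisfies $(1-3\varepsilon)p\leq d(v)\leq n$, so $n-d(v)\leq\eta n$ with $\eta=4\varepsilon$. We first weight the edges so as to make the degrees equal.

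Let $f$ be a real function on the vertices of $\cH'$ with sum zero on each class, and give an edge $e$ the weight $w_f(e)=\frac1n\sum_{u\in e}f(u)$. A vertex $v$ has at most $\eta n$ non-neighbors in each other class. Hence its weighted degree differs from $f(v)$ by at most $K\eta\|f\|_\infty$. The weighted degrees have the same mean on every class; subtract this mean and call the result $\Theta f$. Then
\[
\|\Theta f-f\|_\infty\leq2K\eta\|f\|_\infty\leq\tfrac12\|f\|_\infty .
\]
So $\Theta$ is invertible on the space of such functions. If $\bar d$ is the mean degree, we can solve $\Theta f=d-\bar d$ with $\|f\|_\infty\leq2\eta n$. The weights $1-w_f(e)$ lie in $[\frac12,\frac32]$, and they give every vertex the same weighted degree.

Keep each edge independently with probability $(1-w_f(e))/2$. By Chernoff's inequality we obtain a subhypergraph in which all degrees differ from some $\Delta\geq p/5$ by at most $p^{2/3}$. The largest matching provided by Result \ref{MR} then covers all but $O(p^{1-1/K}\log^4p)$ vertices of $\cH'$.

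This number is $o(p^{1-1/(2K)})$, so we can greedily cover the remaining vertices of $\cH'$ by disjoint edges whose other vertices lie in $R$. Let $S$ be the part of $R$ that is still uncovered. It arises from the null set $\cS$ by removing disjoint matchable sets, so it is null. Thus $A\cup S$ is matchable, and so is $\cS$. \hfill$\Box$

\section{Multiple blocking sets with fewer than $(t+1)p$ points}

\subsection{From binary forms to blocking sets: the proof of Theorem \ref{CsHthm}}

\textbf{General notation and assumptions.} The integers $t\geq2$ and $k\geq\max\{3,t\}$ are fixed, implied constants may depend on them, and $p$ is large. Let $L_1,\ldots,L_t$ be lines, no three concurrent, with \emph{vertices} $V_{ij}=L_i\cap L_j$. Let $X_i\subset L_i$ consist of $k-t+1$ points that are not vertices. Let $T$ be the set of all vertices and all points of the $X_i$, and put $K=|T|$. Thus $|T\cap L_i|=k$. We assume that every secant other than the $L_i$ contains exactly two points of $T$, and we call these lines \emph{bisecants}.

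\begin{proposition}\label{build}
Suppose that there are split polynomial forms $h_P$ on $P^*$, $P\in T$, of a common degree $n=p+O(1)$, such that
\begin{enumerate}
\item[a)] $h_P$ vanishes at each tangent through $P$, and has a zero of order exactly two at each bisecant through $P$;
\item[b)] the family $(h_P)$ is compatible at $L_1,\ldots,L_t$.
\end{enumerate}
Then there is a $t$-fold blocking set $\cB$ of size $t(p+1)-K+n$ with $\cB\cap L_i=L_i\setminus X_i$ for all $i$.
\end{proposition}
\begin{proof}
We construct a set $U$ such that each line through a point $P\in T$ contains as many points of $U$ as the order of $h_P$ at that line.

Let $\ell=PP'$ be a bisecant. Let $a$ and $a'$ be the values of $h_P/(P')^2$ and $h_{P'}/P^2$ at a fixed coordinate vector of $\ell$; both are nonzero. Choose two points $Q_1=P+\lambda_1P'$ and $Q_2=P+\lambda_2P'$ with $\lambda_1\lambda_2=a/a'$. After dividing the family by $Q_1Q_2$, its members at $P$ and $P'$ both take the value $a'$ at $\ell$, which is compatibility at $\ell$. There are $p-1$ choices for $\lambda_1$. So we can treat all bisecants in turn, in such a way that the chosen points are distinct, each lies on just one secant, and no tangent contains two of them.

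Dividing by a point off a secant preserves compatibility at that secant. Hence the resulting family is compatible, and its divisor $x$ lies in $\Lambda$ by Proposition \ref{lattice}. The entries of $x$ are nonnegative and bounded, and all but $O(1)$ of them equal $1$.

On each tangent $\ell$ with $x(\ell)\geq2$, choose $x(\ell)$ free points, so that the other tangents through all these points are distinct and have entry $1$ in $x$. Subtracting the corresponding edges from $x$ leaves a null set $\cS$ that misses only $O(1)$ tangents. Theorem \ref{pencils} partitions $\cS$ into edges. The points of these edges are new, since each earlier point lies on a secant or on a tangent outside $\cS$. Let $U$ be the set of all points chosen.

Counting along the lines through a point of $T$ gives $|U|=n$. The set $U$ avoids the $L_i$, and it has at least $|\ell\cap T|$ points on every other line $\ell$. Such a line has exactly $t-|\ell\cap T|$ points in $\bigcup_i(L_i\setminus X_i)$, a set of size $t(p+1)-K$. Each $L_i$ keeps more than $t$ points. So $\cB=U\cup\bigcup_i(L_i\setminus X_i)$ is as required.
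\end{proof}

We will use the following observation. If $P\in X_i$, the point $A$ is not on $L_i$, and $u_P$ is a point of $L_i$ other than $P$, then on $P^*$ the form $A^p-Au_P^{p-1}$ has a simple zero at each line through $P$ except $L_i$. At $L_i$ it agrees with $A^p$ to order $p-1$.

\begin{proof}[Proof of Theorem \ref{CsHthm}]
Let $t=2$ and $k=3$, so $K=5$, and write $V=V_{12}$. Take $u\in L_1$ and $v\in L_2$ different from $V$, and put $A=u+v$. Represent the points of $X_1$ by vectors congruent to $u$ modulo $V$, and those of $X_2$ by vectors congruent to $v$. Let $C_i$ be the product of the two points of $T\setminus L_i$. On $V^*$ we have $C_1=v^2$ and $C_2=u^2$. Define
\[
h_P=(A^p-Au_P^{p-1})C_i\quad(P\in X_i),\qquad h_V=(v^{p-1}-u^{p-1})(v^3-u^3).
\]
These forms have degree $p+2$, and they are split since $p\equiv1\pmod3$. Condition a) of Proposition \ref{build} is clear, and b) holds with $\Phi=A^pC_i$ at $L_i$. We get a double blocking set of size $2(p+1)-5+(p+2)=3p-1$, for which $L_1$ and $L_2$ are $(p-1)$-secants.
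\end{proof}

In this case the factor $v^3-u^3$ and the conditions on $\lambda_1\lambda_2$ correspond to the necessary conditions found by Hill \cite{Hill} and by Csajb\'ok and H\'eger \cite{CsH}.

\subsection{Proof of Theorem \ref{upper}}

To avoid a congruence condition on $p$, we replace the binomial by a polynomial with four terms.

\begin{lemma}\label{four}
For all but $O(1)$ elements $\rho\in\F$, there are $(1+o(1))p/(k+1)!$ values $c\in\F^*$ for which $x^k(x-1)-c(x-\rho)$ has $k+1$ distinct roots in $\F$. Different values of $c$ give disjoint sets of roots.
\end{lemma}
\begin{proof}
Let $\rho\neq0,1$. The sets of roots are the fibers of the map $\phi(x)=x^k(x-1)/(x-\rho)$, which has degree $k+1<p$. Its geometric monodromy group is transitive and contains a $k$-cycle, coming from the fiber over $0$. So the group is $2$-transitive.

The critical points other than $0$ and $\infty$ are the roots $w$ and $\rho/w$ of $k(x-1)(x-\rho)+(1-\rho)x$. They differ from $0$, $1$ and $\rho$. A direct calculation gives
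\begin{gather*}
\rho=\frac{w(kw-k+1)}{(k+1)w-k},\qquad \phi(w)=w^{k-1}\bigl((k+1)w-k\bigr),\\
\phi(w)\phi(\rho/w)=\rho^{k-1}.
\end{gather*}
If $\phi(w)=\phi(\rho/w)$, it follows that $w^{k-1}((k+1)w-k)^{k+1}=(kw-k+1)^{k-1}$. This leaves at most $2k$ possibilities for $w$, and hence for $\rho$.

For every other $\rho$, the point $w$ is a simple critical point and the only critical point in its fiber. The group then contains a transposition, so it is $S_{k+1}$. Thus the Galois closure of $\phi$ over $\F$ is an absolutely irreducible curve of bounded genus, and by the Hasse--Weil bound it has $p+O(\sqrt p)$ rational points. An unramified value $c\in\F$ has $(k+1)!$ rational points above it if its fiber under $\phi$ lies in $\F$, and none otherwise.
\end{proof}

Let $k\geq3t$. We choose the configuration in three steps.

\medskip\noindent\textbf{The lines.} Choose $L_1,\ldots,L_t$ so that no three are concurrent, and no other line contains three vertices. This can be done greedily, as each new line only has to avoid $O(1)$ points.

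\medskip\noindent\textbf{The forms at the vertices.} Take points $A_1,\ldots,A_t$ on none of the lines, with fixed coordinate vectors. For $i\neq j$, choose a vector $u_{ij}$ representing a point of $L_i\setminus\{V_{ij}\}$. Fix $i<j$ and write $u=u_{ij}$, $v=u_{ji}$. We scale these two vectors so that on $V_{ij}^*$
\[
A_i=v-\alpha u,\qquad A_j=u-\beta v\qquad(\alpha,\beta\in\F^*).
\]
The number $\rho=1/(\alpha\beta)$ is a cross-ratio of the lines $L_i$, $L_j$, $V_{ij}A_i$ and $V_{ij}A_j$. So, choosing the points $A_i$ one by one off $O(1)$ lines, we may assume that Lemma \ref{four} applies to $\rho$ for every pair $i<j$. For $\kappa_{ij},\kappa_{ji}\in\F^*$, consider on $V_{ij}^*$ the form
\[
g_{ij}=\kappa_{ji}v^kA_i-\kappa_{ij}u^kA_j .
\]
Substituting $v=1$ and $u=\beta x$ turns it into a multiple of $x^k(x-1)-c(x-\rho)$, where $c$ can be given any nonzero value. By Lemma \ref{four}, we can fix $\kappa_{ij}$ and $\kappa_{ji}$ so that $g_{ij}$ is split and none of its zeros is a line through a second vertex. Note that $g_{ij}$ does not vanish at $L_i$ or $L_j$.

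\medskip\noindent\textbf{The deleted points.} Fix coordinate vectors for the vertices. We choose $X_1,\ldots,X_t$ in turn, together with coordinate vectors, so that
\begin{equation}\label{kappa}
\prod_{P\in(T\cap L_i)\setminus\{V_{ij}\}}P\equiv\kappa_{ij}u_{ij}^{k-1}\pmod{V_{ij}}\qquad\mbox{for all } j\neq i.
\end{equation}
The vectors of $L_i$ form a two-dimensional space, so $\prod_{P\in X_i}P$ is a binary form of degree $k-t+1$. Condition \eqref{kappa} prescribes a nonzero residue for it modulo each of the $t-1$ linear forms $V_{ij}$. As $k-t+1\geq2(t-1)+3$, Lemma \ref{split} provides such a set $X_i$, and it allows us to avoid $O(1)$ points.

We use this freedom to keep $X_i$ off the lines that are zeros of the forms $g_{jl}$, and off all lines other than $L_i$ that join two points among $A_1,\ldots,A_t$, the vertices and the points of $X_1,\ldots,X_{i-1}$. Then $T$ satisfies our general assumption. Moreover, the zeros of the $g_{jl}$ and the lines $PA_i$ with $P\in X_i$ are all tangents.

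\medskip
We now define the forms. Put
\[
C_i=\prod_{P\in T\setminus L_i}P,\qquad C_{ij}=\prod_{P\in T\setminus(L_i\cup L_j)}P,\qquad\Phi_i=A_i^{p+1}C_i .
\]
Thus $\Phi_i$ has degree $n=p+1+K-k$ and is nonzero at $L_i$. With $u=u_{ij}$ and $v=u_{ji}$ as before, let
\[
h_P=\begin{cases}(A_i^p-A_iu_P^{p-1})\,A_i\,C_i&\mbox{if }P\in X_i,\\[1mm]
(v^{p-1}-u^{p-1})\,g_{ij}\,C_{ij}&\mbox{if }P=V_{ij},\ i<j.\end{cases}
\]
These forms are split, and they all have degree $n$, since $\deg C_{ij}=K-2k+1$. In both cases the first factor has a simple zero at each tangent and each bisecant through $P$, the second factor vanishes only at tangents, and the third factor has a simple zero at each bisecant through $P$. So condition a) of Proposition \ref{build} holds.

We check condition b) with $\Phi=\Phi_i$ at $L_i$. If $P\in X_i$, then $h_P\equiv\Phi_i\pmod{u_P^{p-1}}$ on $P^*$. Let $P=V_{ij}$. By \eqref{kappa}, on $P^*$ we have $C_i=\kappa_{ji}v^{k-1}C_{ij}$ and $C_j=\kappa_{ij}u^{k-1}C_{ij}$. Also $A_i^p\equiv v^p\pmod{u^p}$ and $A_j^p\equiv u^p\pmod{v^p}$. Therefore
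\begin{align*}
h_P&\equiv\kappa_{ji}v^{p+k-1}A_iC_{ij}\equiv\Phi_i\pmod{u^k},\\
h_P&\equiv\kappa_{ij}u^{p+k-1}A_jC_{ij}\equiv\Phi_j\pmod{v^k}.
\end{align*}
So the family is compatible at every $L_i$. Proposition \ref{build} gives a $t$-fold blocking set of size
\[
t(p+1)-K+(p+1+K-k)=(t+1)(p+1)-k .
\]
As $k\geq3t$ is arbitrary, Theorem \ref{upper} follows. \hfill$\Box$

\begin{remark}
We have not computed how large $p$ must be in Theorems \ref{upper} and \ref{CsHthm}, and we claim no rate of growth for $(t+1)p-\tau_t(p)$. The asymptotic value of $\tau_t(p)/p$ remains open; by Theorems \ref{upper} and \ref{lower}, its limit points lie in $[t+\frac12+\frac1{25t},\,t+1]$.
\end{remark}

\end{document}
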